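\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\pmo}{\{-1,+1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QMA}{\mathrm{QMA}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\polylog}{polylog}

\title{Pattern Matrices and Unentangled Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two unentangled quantum proofs are more powerful than one in the communication complexity of total Boolean functions. We exhibit a pattern matrix whose quantum Merlin--Arthur complexity is $\Omega(k)$ with one proof and $\tilde O(\sqrt k)$ with two. When the proof length is fixed in advance, the second proof can reduce the communication exponentially. We also give two-proof protocols of cost $\tilde O(n^{1/3})$ for disjointness, inner product, and every other symmetric predicate, whereas inner product requires $\Omega(\sqrt n)$ with one proof. For verifiers that measure any number of proofs one at a time, we determine the complexity of inner product to be $\tilde\Theta(n^{1/3})$.
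\end{abstract}

\section{Introduction}

In the \emph{Merlin--Arthur model} of communication, Alice holds $x\in X$, Bob holds $y\in Y$, and an untrusted prover who sees both inputs tries to convince them that $F(x,y)$ is true. He sends a proof of length $w$, after which Alice and Bob exchange $c$ bits. The cost is $w+c$. When the proof and the messages are quantum, the least cost is denoted $\QMA(F)$. The model was studied by Raz and Shpilka~\cite{RS} and Klauck~\cite{Kla11}.

Lower bounds on $\QMA(F)$ can be obtained from the discrepancy method and its generalization. Sherstov's pattern matrix method~\cite{She} supplies the required matrices whenever a Boolean function has a suitable dual polynomial. For inner product modulo~$2$, discrepancy gives $wc=\Omega(n)$ and hence cost $\Omega(\sqrt n)$. A classical protocol of Aaronson and Wigderson~\cite{AW} matches this up to a logarithmic factor.

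This paper asks whether such bounds survive when the verifiers receive \emph{two} proofs that are promised to be unentangled~\cite{KMY}. We write $\QMA_2(F)$ for the least cost in that model. Two proofs were recently separated from one relative to a unitary oracle~\cite{BGH}, by means of a promise problem. We show that in communication complexity a separation holds for total functions, including the standard examples of the subject.

\subsection{Our results}

Our main result concerns the pattern matrix of the read-once formula $\AND_k\circ\OR_m$. Pattern matrices are defined in Section~\ref{sec:pm}.

\begin{theorem}[one proof versus two]\label{thm:main}
Let $k,m\geq2$, and let $F$ be the $(2km,km,\AND_k\circ\OR_m)$-pattern matrix.
\begin{enumerate}
\item[\rm(i)] $F$ has a two-proof protocol with proof length $\sqrt k\,\polylog(km)$ and communication $\polylog(km)$.
\item[\rm(ii)] Every one-proof protocol for $F$ with proof length at most $k/4-2$ has communication $\Omega(\sqrt m/k)-O(1)$.
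\end{enumerate}
In particular, for $m=k^4$ we have $\QMA(F)=\Omega(k)$ and $\QMA_2(F)=\tilde O(\sqrt k)$.
\end{theorem}

Another choice of parameters is instructive. Fix $\epsilon>0$ and let $k=\lceil\log m\rceil^a$ for a large constant $a=a(\epsilon)$. Two proofs of total length $k^{1/2+\epsilon}$ then permit $\polylog m$ communication. A single proof of the much greater length $k/5$ leaves communication $m^{1/2-o(1)}$.

Part~(i) is a case of a general upper bound.

\begin{theorem}[certificates]\label{thm:cert}
Let $f\colon\zo^t\to\pmo$ be computed by a DNF formula whose terms have $k$ literals each. Suppose that a circuit of size $s\geq k$, given a list of $k$ literals, accepts only if the list is a term of the formula, and that it accepts some ordering of each term. Then the $(n,t,f)$-pattern matrix has a two-proof protocol with proof length $\sqrt s\,\polylog(ns)$ and communication $\polylog(ns)$.
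\end{theorem}

We next consider symmetric predicates. Call a protocol \emph{local} if it uses any number of unentangled proofs and measures them one at a time.

\begin{theorem}[symmetric predicates]\label{thm:sym}
Let $D\colon\{0,1,\dots,n\}\to\pmo$ be arbitrary, and put $F(x,y)=D(\sum x_iy_i)$. For every $m\in\{1,\dots,n\}$, the function $F$ has both a local protocol and a two-proof protocol with proof length $\sqrt m\,\polylog n$ and communication $(n/m)\polylog n$. In particular,
\[
\QMA_2(F)=\tilde O(n^{1/3}).
\]
\end{theorem}

Thus disjointness and inner product both cost less than $\sqrt n$. The bound $wc=\Omega(\log(1/\mathrm{disc}\,F))$, which holds for one proof, fails for two. For local protocols, the whole tradeoff in Theorem~\ref{thm:sym} is optimal up to logarithmic factors.

\begin{theorem}[local protocols]\label{thm:local}
Every local protocol for inner product modulo $2$ on $n$ bits, with proof length $w$ and communication $c$, obeys $(w+1)^2(c+1)=\Omega(n)$. Hence the least cost of a local protocol for this function is $\tilde\Theta(n^{1/3})$.
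\end{theorem}

We state plainly where these results fall short. Our separation in total cost is quadratic, not exponential, and we prove no lower bound for unrestricted two-proof protocols. We also make no progress on two larger questions in the line of work begun by~\cite{She}. One is whether randomized multiparty disjointness requires more than $\sqrt n$ bits. The other is whether polynomial-size constant-depth circuits can have linear approximate degree.

\subsection{Our techniques}

Unentangled proofs are known to shorten proofs of satisfiability quadratically~\cite{ABDFS,CD}. The verifier obtains about $\sqrt R$ random local views of a probabilistically checkable proof with $R$ constraints. By the birthday paradox, this suffices to catch inconsistencies among the views. We bring this idea to communication complexity, where two difficulties arise.

First, no player knows the statement being proved, and checking one view takes communication. The players can therefore afford to check only a few of the $\sqrt R$ views. We arrange that a single random view exposes a false claim. To do so, we have the prover commit to a table of low-degree polynomials, together with a proof of proximity for the table.

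Second, for Theorem~\ref{thm:main} the table must be nearly linear in the size of a certificate, however long the inputs are. We pass a curve through the addresses named by the certificate and restrict the multilinear extensions of the inputs to that curve. A view must then contain a whole point of the curve. This is too long for the Fourier test of~\cite{CD}, whose success probability decays exponentially with the length of a view. Instead, we force the proofs to be many copies of one pure state, and we test the resulting independent samples classically.

The lower bounds combine the spectral formula for pattern matrices with a trace argument and a de~Finetti argument.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the models and states the results that we quote. Section~\ref{sec:two} reduces many proofs to two, and Section~\ref{sec:compress} shows how to shorten checkable proofs. Section~\ref{sec:lower} gives the lower bound for one proof. Theorems~\ref{thm:main} and~\ref{thm:cert} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:sym} in Section~\ref{sec:sym}, and Theorem~\ref{thm:local} in Section~\ref{sec:local}. Section~\ref{sec:related} discusses related work.

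\section{Preliminaries}\label{sec:prelim}

Boolean functions take values in $\pmo$, with $-1$ meaning ``true.'' We write $[n]=\{1,\dots,n\}$, and logarithms are to base $2$. The notations $\tilde O$ and $\tilde\Theta$ suppress factors polylogarithmic in the input length. The symbol $\|A\|$ denotes the spectral norm of a matrix. Two strings are \emph{$\delta$-far} if they differ in at least a $\delta$ fraction of their positions.

\subsection{Communication with proofs}

Fix $F\colon X\times Y\to\pmo$. In a protocol with $T$ proofs, Alice receives quantum registers $P_1,\dots,P_T$. The \emph{proof length} is $w=\sum_j\lceil\log\dim P_j\rceil$. The players then run a quantum protocol without prior entanglement, exchanging $c$ qubits. For each input there is an operator $0\preceq M(x,y)\preceq I$ such that the proof state $\phi$ is accepted with probability $\langle\phi|M(x,y)|\phi\rangle$.

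The protocol \emph{computes} $F$ if two conditions hold. On each true input, some product state $\phi_1\otimes\cdots\otimes\phi_T$ is accepted with probability at least $2/3$. On each false input, every product state is accepted with probability at most $1/3$. By convexity, it makes no difference whether mixed states are allowed.

The protocol is \emph{local} if Alice begins by measuring $P_1,\dots,P_T$ in turn and keeps only the classical record of her coins and outcomes. Each measurement may depend on $x$, on her coins, and on the earlier outcomes. The error of a local protocol can be reduced to any constant by a majority vote over fresh proofs, since the runs are independent on product states.

\subsection{Pattern matrices}\label{sec:pm}

Let $t\mid n$ with $t<n$, and divide $[n]$ into $t$ consecutive blocks of equal size. For $\phi\colon\zo^t\to\mathbb R$, the \emph{$(n,t,\phi)$-pattern matrix} has a row for each $x\in\zo^n$. It has a column for each pair $(V,u)$, where $V$ contains one element of each block and $u\in\zo^t$. The corresponding entry is $\phi(x|_V\oplus u)$.

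A probability distribution $\nu$ on $\zo^t$ induces a probability distribution $\lambda_\nu$ on the entries, namely the pattern matrix of $2^{-n}(n/t)^{-t}\nu$. We use the following consequence of the formula for the singular values of a pattern matrix.

\begin{fact}[Sherstov {\cite[\S\S4--5]{She}}]\label{fact:pm}
Let $\nu_0,\nu_1$ be distributions on $\zo^t$ under which every polynomial of degree less than $d$ has the same expectation. Then, with $X$ and $Y$ the sets of rows and columns,
\[
\sqrt{|X|\,|Y|}\;\|\lambda_{\nu_1}-\lambda_{\nu_0}\|\leq2\,(t/n)^{d/2}.
\]
\end{fact}

\begin{fact}[Nisan and Szegedy~\cite{NS}, in dual form]\label{fact:or}
There are distributions $\mu_0,\mu_1$ on $\zo^m$ with $\mu_0(0^m)>1/3$ and $\mu_1(0^m)=0$ under which every polynomial of degree less than $d$ has the same expectation, where $d=\Omega(\sqrt m)$.
\end{fact}

To see this, let $d$ be the $1/3$-approximate degree of $\OR_m$. By duality~\cite[\S3]{She}, there is $\psi$ with $\|\psi\|_1=1$ that is orthogonal to all polynomials of degree less than $d$ and has $\sum_z\psi(z)\OR_m(z)>1/3$. Since $\sum_z\psi(z)=0$, the left side of this inequality equals $2\psi(0^m)$. Take $\mu_0$ and $\mu_1$ to be twice the positive and negative parts of $\psi$.

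\subsection{Tests of states, distributions, and strings}

Consider two states on $T$ registers each. The \emph{product test} applies the swap test to each of the $T$ pairs of corresponding registers and accepts if all of them pass. Its accepting projector is denoted $\Pi$.

\begin{fact}[Harrow and Montanaro~\cite{HM}]\label{fact:hm}
There is an absolute constant $\kappa>0$ with the following property. If the largest squared overlap of a pure state $\Phi$ with a product state is $1-\epsilon$, then $\Phi\otimes\Phi$ passes the product test with probability at most $1-\kappa\epsilon$.
\end{fact}

\begin{fact}[Banach~\cite{Ban}; see also~\cite{HKW}]\label{fact:banach}
If $\Phi\in H^{\otimes T}$ is invariant under permutations of the factors, then its largest overlap with a product state is attained at a state of the form $\psi^{\otimes T}$.
\end{fact}

\begin{fact}[uniformity testing~\cite{GR,Pan}]\label{fact:unif}
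With any prescribed constant error, $O(\sqrt R/\epsilon^2)$ independent samples distinguish the uniform distribution on $[R]$ from all distributions at total variation distance at least $\epsilon$ from it.
\end{fact}

\begin{fact}[proofs of proximity; Ben-Sasson and Sudan~\cite{BS}, Dinur~\cite{Din}]\label{fact:pcpp}
For each $\delta>0$ there are constants $\eta>0$ and $d$ with the following property. For every Boolean circuit $C(z)$ of size $s$, there is a $3$-CNF formula $\Phi(z,\pi)$ with $s\polylog s$ clauses such that:
\begin{enumerate}
\item[\rm(i)] if $C(z)=1$, then some $\pi$ satisfies $\Phi(z,\pi)$;
\item[\rm(ii)] if $z$ is $\delta$-far from every string accepted by $C$, then every $\pi$ violates at least an $\eta$ fraction of the clauses;
\item[\rm(iii)] each variable of $\pi$ occurs in at most $d$ clauses.
\end{enumerate}
\end{fact}

Property~(iii) comes from the usual expander replacement~\cite{PY}, applied to the variables of $\pi$ only.

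A \emph{table} is a list of rows of $b$ bits each. We always store a table with each row encoded by a fixed linear code of length $O(b)$ and relative distance at least $1/10$. Circuits of size $O(b^2)$ recognize the codewords and recover their messages. We also use the fact that a polynomial over $\F_p$ can be interpolated from $N$ points by a circuit of size $N\polylog(Np)$~\cite{GG}.

\section{From many proofs to two}\label{sec:two}

Two unentangled proofs can simulate many. They can also simulate many \emph{identical} proofs. The first statement is due to Harrow and Montanaro~\cite{HM}, and the same argument gives both.

\begin{lemma}\label{lem:two}
There is an absolute constant $\delta_0>0$ with the following property. Consider a protocol with $T$ proof registers, proof length $w$, and communication $c$. Let $\mathcal S$ be either the set of all product states or, if the registers have equal dimension, the set of all states $\psi^{\otimes T}$. Suppose that:
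\begin{itemize}
\item each true input is accepted with probability at least $1-\delta_0$ on some state in $\mathcal S$;
\item each false input is accepted with probability at most $1/2$ on every state in $\mathcal S$.
\end{itemize}
Then the function has a two-proof protocol with proof length $O(w)$ and communication $O(c+1)$.
\end{lemma}

\begin{proof}
Each of the two new proofs consists of $T$ registers. In one round, Alice picks one of three tests uniformly at random:
\begin{enumerate}
\item the product test on the two proofs;
\item the projection $S$ of the first proof onto the symmetric subspace, where we put $S=I$ if $\mathcal S$ is the set of all product states;
\item the given protocol on the first proof.
\end{enumerate}
The accepting operator is $M'=(\Pi+S\otimes I+M\otimes I)/3$. On a true input, two copies of the honest state pass with probability at least $1-\delta_0/3$.

Fix a false input, and suppose that $\Phi\otimes\Phi'$ passes with probability at least $1-\gamma$. Then it passes each test with probability at least $1-3\gamma$. In terms of reduced states, the product test accepts with probability
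\[
2^{-T}\sum_{A\subseteq[T]}\tr(\Phi_A\Phi'_A)\leq\frac12+2^{-T-1}\sum_{A\subseteq[T]}\tr(\Phi_A^2).
\]
By Fact~\ref{fact:hm}, the state $\Phi$ is within trace distance $\alpha=\sqrt{6\gamma/\kappa}$ of a product state. It is also within $\beta=\sqrt{3\gamma}$ of the normalization of $S\Phi$. The latter state is therefore within $\alpha+\beta$ of a product state, and by Fact~\ref{fact:banach} within $\alpha+\beta$ of $\mathcal S$. The third test now gives
\[
1-3\gamma\leq\tfrac12+\alpha+2\beta,
\]
which is false for a small enough absolute constant $\gamma>0$. Fix such a $\gamma$.

Run $L=\lceil2/\gamma\rceil$ rounds on separate registers, and accept if all of them accept. The projector onto the symmetric subspace of two registers is a positive multiple of the average of $|\psi\rangle\langle\psi|^{\otimes2}$ over unit vectors $\psi$. Hence $M'$ is a sum of tensor products of positive semidefinite operators, one factor for each prover. Conditioning on acceptance in one round thus leaves the remaining registers of the two provers in a separable state. A false input is therefore accepted with probability at most $(1-\gamma)^L<1/3$. With $\delta_0=1/L$, a true input is accepted with probability at least $2/3$.
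\end{proof}

\section{Shortening checkable proofs}\label{sec:compress}

Our protocols are built from the following classical object.

\begin{definition}
An \emph{$(R,q,c,\eta)$-checkable proof system} for $F$ consists of lists $Q_1,\dots,Q_R$, each of $q$ distinct positions in a bit string, and a deterministic protocol of cost $c$ called the \emph{check}. In the check, Alice holds $x$, an index $\rho\in[R]$, and a \emph{view} $a\in\zo^q$, while Bob holds $y$. We require:
\begin{enumerate}
\item[(i)] on a true input, there is a string $\pi$ such that $(\rho,\pi|_{Q_\rho})$ passes the check for all $\rho$;
\item[(ii)] on a false input, for every $\pi$, the pair $(\rho,\pi|_{Q_\rho})$ fails the check for at least $\eta R$ indices $\rho$.
\end{enumerate}
\end{definition}

Shorter lists can be padded with fresh positions. Two pairs $(\rho,a)$ and $(\rho',a')$ \emph{conflict} if they assign different bits to some position. In both protocols of this section, every register of the honest proof holds
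\begin{equation}\label{eq:honest}
\frac1{\sqrt R}\sum_{\rho=1}^R|\rho\rangle\,\bigl|\pi|_{Q_\rho}\bigr\rangle .
\end{equation}

\subsection{Long views}

\begin{theorem}\label{thm:long}
If $F$ has an $(R,q,c,\eta)$-checkable proof system, then $F$ has a two-proof protocol with proof length $O((q/\eta)^2(q+\log R)\sqrt R)$ and communication $O((c+1)/\eta)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:two}, we may assume that the proof has the form $\psi^{\otimes T}$. We take $T=C(q/\eta)^2\sqrt R$, rounded up, for a large constant $C$. Alice measures each register in the computational basis. She obtains $T$ independent samples $(\rho,a)$ from a distribution $p$ chosen by the prover. The players reject in any of three events:
\begin{enumerate}
\item the test of Fact~\ref{fact:unif}, with distance $\eta/4$ and error $\min\{\delta_0,1/2\}$, rejects the indices $\rho$;
\item two samples conflict;
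\item one of the first $\lceil2/\eta\rceil$ samples fails the check.
\end{enumerate}
Only the third step requires communication. On the honest proof~\eqref{eq:honest}, only the first event can occur, and its probability is at most $\delta_0$.

Fix a false input. If the distribution of $\rho$ is at distance at least $\eta/4$ from uniform, the first event has probability at least $1/2$. Assume from now on that the distance is smaller.

Draw $(\rho,a)\sim p$ and a uniformly random $i\in[q]$. Let $\mu(v,b)$ be the probability that the $i$th position of $Q_\rho$ is $v$ and $a_i=b$. Let $\pi_v$ be a bit $b$ that maximizes $\mu(v,b)$, and put $e_v=\min\{\mu(v,0),\mu(v,1)\}$. Adding unused positions if necessary, we may assume that there are exactly $N=16qR$ positions. Put $\epsilon=\eta/(4q)$.

\emph{Case 1: $\sum e_v<\epsilon$.} By the union bound, $\Prob_p[a\neq\pi|_{Q_\rho}]\leq q\sum e_v<\eta/4$. The pair $(\rho,\pi|_{Q_\rho})$ fails the check with probability at least $3\eta/4$ under $p$. So each sample fails with probability at least $\eta/2$, and the third event has probability at least $1-e^{-1}$.

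\emph{Case 2: $\sum e_v\geq\epsilon$.} Consider a Poisson number of samples with mean $T/2$, and keep one random position from each. The numbers of occurrences of the pairs $(v,b)$ are independent Poisson variables with means $T\mu(v,b)/2$. The probability of no conflict is therefore at most $\exp(-\sum_vg(Te_v/2))$, where
\[
g(\lambda)=-\ln\bigl(1-(1-e^{-\lambda})^2\bigr)=\lambda-\ln(2-e^{-\lambda}).
\]
The derivative $g'(\lambda)=2-2/(2-e^{-\lambda})$ is nonnegative and increasing. Also, $g(\lambda)\geq\min\{\lambda^2,1\}/4$. Jensen's inequality gives, for $C$ large,
\[
\sum_vg(Te_v/2)\geq Ng\Bigl(\frac{T\epsilon}{2N}\Bigr)\geq\min\Bigl\{\frac{T^2\epsilon^2}{16N},\frac N4\Bigr\}\geq4 .
\]
The Poisson number exceeds $T$ with probability at most $2/T$. Hence the second event has probability at least $1-e^{-4}-2/T\geq1/2$.
\end{proof}

\subsection{Short views}

When the views have constant length, a local protocol suffices. The tests below are adapted from Chen and Drucker~\cite{CD}, with the added requirement that only a constant number of views be checked.

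\begin{theorem}\label{thm:short}
Fix constants $q,d,\eta$. Suppose that $F$ has an $(R,q,c,\eta)$-checkable proof system in which each position lies in at most $d$ lists. Then $F$ has a local protocol with proof length $O(\sqrt R\log(2R))$ and communication $O(c+1)$.
\end{theorem}

\begin{proof}
We may assume that $R$ is large, since otherwise the prover can send $\pi$ itself. Put $K=2^q$ and $T=\lceil C\sqrt R\rceil$ for a large constant $C$. Let $u_R$ and $u_K$ be the uniform superpositions of indices and of views. One round uses $T$ \emph{left} registers and $T$ \emph{right} registers. Alice tosses a fair coin.

On heads, she measures each register with the projectors
\[
G=|u_R\rangle\langle u_R|\otimes|u_K\rangle\langle u_K|,\qquad
B=(I-|u_R\rangle\langle u_R|)\otimes|u_K\rangle\langle u_K|,\qquad I-G-B.
\]
She accepts if $B$ never occurs and $G$ occurs at least $T/(2K)$ times on each side.

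On tails, she measures each register in the computational basis. She rejects if a left sample conflicts with a right sample. Otherwise, let $Z$ be the set of indices seen on both sides, and note that each of them comes with a single view. She rejects if $|Z|>100T^2/R$. If not, the players check the views of the indices in $Z$ and accept if all of them pass.

The state~\eqref{eq:honest} yields $G$ with probability $1/K$ and never yields $B$. It causes no conflicts, and $\E|Z|\leq T^2/R$. So an honest round accepts with probability at least $0.99$.

Fix a false input and a product of pure states that passes the heads test with probability at least $1/2$. We will show that it fails the tails test with probability at least $1/2$. Every round then rejects with probability at least $1/4$, and four rounds give the theorem.

\emph{Good registers.} Let $g_j$ and $b_j$ be the probabilities of $G$ and $B$ in register $j$. From $\prod(1-b_j)\geq1/2$ we get $\sum b_j\leq1$. By Markov's inequality, $\sum g_j\geq T/(4K)$ on each side. Put $\epsilon=\eta/(2qd+4)$, and call $j$ \emph{good} if $g_j\geq1/(8K)$ and $b_j\leq\epsilon/(32K)$. On each side, at least $T/(8K)$ registers meet the first condition and at most $32K/\epsilon$ violate the second. So each side has at least $T/(16K)$ good registers.

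Let a good register $j$ have amplitudes $\alpha_{\rho,a}$, and put $A_\rho=K^{-1/2}\sum_a\alpha_{\rho,a}$. The component of $A$ along $u_R$ has entries of modulus $\sqrt{g_j/R}$. The orthogonal component has squared norm $b_j$. Hence $|A_\rho|^2\geq g_j/(4R)$ for all but $4b_jR/g_j\leq\epsilon R$ indices $\rho$. For each such $\rho$, there is a view $a_j(\rho)$ with
\[
|\alpha_{\rho,a_j(\rho)}|^2\geq\frac{|A_\rho|^2}K\geq\frac\lambda R,\qquad\text{where }\lambda=\frac1{32K^2}.
\]
For the other indices, we leave $a_j(\rho)$ undefined.

\emph{Partners.} Fix a good left register $j$ and a good right register $j'$. For each position $v$, let $\rho(v)$ be the index of the first list that contains $v$. Let $\pi_v$ be the bit assigned to $v$ by $a_{j'}(\rho(v))$, or $0$ if this view is undefined.

At least $\eta R$ indices $\rho$ fail the check on $\pi$. Discard those for which $a_j(\rho)$ or $a_{j'}(\rho)$ is undefined. Also discard those for which $a_{j'}(\rho(v))$ is undefined for some $v\in Q_\rho$. This removes at most $(qd+2)\epsilon R$ indices and leaves at least $\eta R/2$.

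Give each remaining $\rho$ a \emph{partner} $\rho'$ as follows. If $a_j(\rho)$ disagrees with $\pi$ at some position $v$, let $\rho'=\rho(v)$. Otherwise let $\rho'=\rho$. In both cases, the round rejects whenever register $j$ yields $(\rho,a_j(\rho))$ and register $j'$ yields $(\rho',a_{j'}(\rho'))$. Each index is the partner of at most $qd$ indices.

\emph{Second moment.} By discarding outcomes at random in the analysis, let each good register $j$ \emph{mark} at most one index. We arrange that each $\rho$ with $a_j(\rho)$ defined is marked with probability exactly $\lambda/R$, and only when the outcome is $(\rho,a_j(\rho))$. Let $W_{jj'}$ indicate that $j$ marks an index remaining for the pair $(j,j')$ and that $j'$ marks its partner. Put $W=\sum W_{jj'}$. For $C$ large,
\[
\E W\geq\Bigl(\frac T{16K}\Bigr)^2\frac{\eta\lambda^2}{2R}\geq4 .
\]
Indicators with no common register are independent. The product of two distinct indicators with a common register has expectation at most $(qd)^2/R^2$. Therefore
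\[
\operatorname{Var}W\leq\E W+2(qd)^2T^3/R^2=\E W+O(R^{-1/2}).
\]
Chebyshev's inequality gives $\Prob[W=0]\leq1/2$ for large $R$.
\end{proof}

\section{The discrepancy bound for one proof}\label{sec:lower}

The next lemma is a form of the known argument for QMA lower bounds~\cite{RS,Kla11}. We include a proof for completeness.

\begin{lemma}\label{lem:one}
Let $\lambda_1,\lambda_0$ be distributions on $X\times Y$, viewed as matrices. Suppose that $\lambda_1$ is supported on the true inputs of $F$ and that $\lambda_0$ gives the true inputs probability at most $\epsilon$. Put $\Delta=\sqrt{|X|\,|Y|}\,\|\lambda_1-\lambda_0\|$. Then every one-proof protocol for $F$ whose proof length $w$ satisfies $\epsilon\leq2^{-2w-4}$ obeys
\[
(c+1)(w+2)\geq\tfrac12\log(1/\Delta).
\]
\end{lemma}

\begin{proof}
Expand the protocol according to the basis values of the $c$ transmitted qubits, the last of which is the output~\cite{Yao,Kre}. On proof $\phi$, the final state is
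\[
\sum_{\tau\in\zo^c}A_\tau(x)\phi\otimes|\tau_c\rangle\otimes\beta_\tau(y),
\]
where the operators $A_\tau(x)$ and the vectors $\beta_\tau(y)$ have norm at most $1$. Consequently, $M(x,y)$ is a sum of at most $4^c$ terms $\langle\beta_\tau(y),\beta_{\tau'}(y)\rangle\,A_\tau(x)^*A_{\tau'}(x)$.

Put $K=w+2$ and $P(x,y)=\tr M(x,y)^K$. Then $P$ is a sum of at most $4^{cK}$ products $a(x)b(y)$ with $|a|\leq2^w$ and $|b|\leq1$. It follows that
\begin{equation}\label{eq:up}
\langle\lambda_1-\lambda_0,P\rangle\leq4^{cK}2^w\Delta .
\end{equation}
On true inputs, $(2/3)^K\leq P\leq2^w$. On false inputs, $P\leq2^w3^{-K}=\frac14(2/3)^K$. Since $2^w\epsilon\leq\frac142^{-K}$,
\begin{equation}\label{eq:down}
\langle\lambda_1-\lambda_0,P\rangle\geq\tfrac34(2/3)^K-2^w\epsilon\geq2^{-K-1}.
\end{equation}
Comparing \eqref{eq:up} and \eqref{eq:down} gives $\log(1/\Delta)\leq2cK+w+K+1\leq2(c+1)K$.
\end{proof}

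Let $\IP_n$ denote inner product modulo $2$ on $n$ bits. Restrict it to $x\neq0$, so that every row is balanced, and let $\lambda_1$ and $\lambda_0$ be uniform on the true and the false inputs. The rows of the sign matrix are orthogonal, whence $\Delta=2/\sqrt{2^n-1}$. Every one-proof protocol for $\IP_n$ therefore obeys
\begin{equation}\label{eq:ip}
(c+1)(w+2)\geq n/4-1 .
\end{equation}

\section{Pattern matrices with two proofs}\label{sec:main}

We now construct a checkable proof whose size is governed by the certificates of $f$ and depends only polylogarithmically on the input length.

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Let Alice hold $x$, and let Bob hold $(V,u)$. An \emph{address} is a triple $(i,\beta,\sigma)\in[n]\times\zo\times\zo$, written with $L=\lceil\log n\rceil+2$ bits. If $i$ lies in block $h$, the address \emph{names} the literal asserting that the $h$th variable of $f$ equals $\sigma$. Define $A,B\colon\zo^L\to\zo$ by
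\begin{align*}
A(i,\beta,\sigma)=1&\iff x_i=\beta,\\
B(i,\beta,\sigma)=1&\iff i\in V\text{ and }\beta\oplus u_h=\sigma,
\end{align*}
with both functions $0$ on strings that are not addresses. Alice knows $A$, and Bob knows $B$. The input is true if and only if there are addresses $\alpha_1,\dots,\alpha_k$ such that the given circuit accepts the list of literals they name and $A(\alpha_j)=B(\alpha_j)=1$ for all $j$.

Choose a prime $p$ with $2kL<p\leq4kL$, and let $E=\{1,\dots,2kL\}\subseteq\F_p$. Let $\tilde A,\tilde B\colon\F_p^L\to\F_p$ be the multilinear extensions of $A$ and $B$. We use tables with one row for each $r\in E$, of the form
\[
(\gamma(r),\,s_A(r),\,s_B(r))\in\F_p^L\times\F_p\times\F_p .
\]
Call such a table \emph{well formed} if:
\begin{enumerate}
\item each coordinate of $\gamma$ is a polynomial of degree less than $k$;
\item $s_A$ and $s_B$ are polynomials of degree at most $L(k-1)$;
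\item $\gamma(1),\dots,\gamma(k)$ are addresses, and the given circuit accepts the list of literals they name;
\item $s_A(j)=s_B(j)=1$ for $j=1,\dots,k$.
\end{enumerate}
These conditions do not involve the inputs. The encodings of well-formed tables are recognized by a circuit of size $s\polylog(ns)$.

Call row $r$ \emph{valid} if
\[
s_A(r)=\tilde A(\gamma(r))\qquad\text{and}\qquad s_B(r)=\tilde B(\gamma(r)).
\]
Given a row, Alice tests the first equation and sends the row to Bob, who tests the second. This costs $O(L\log p)$ bits.

On a true input, interpolate $\gamma$ through suitable addresses $\alpha_1,\dots,\alpha_k$, and put $s_A=\tilde A\circ\gamma$ and $s_B=\tilde B\circ\gamma$. This table is well formed, and all of its rows are valid.

On a false input, every well-formed table has some $j\in[k]$ with $A(\gamma(j))=0$ or $B(\gamma(j))=0$. By condition~4, either $s_A\neq\tilde A\circ\gamma$ or $s_B\neq\tilde B\circ\gamma$. All four polynomials have degree less than $|E|/2$. So at least half of the rows are invalid.

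Apply Fact~\ref{fact:pcpp} with $\delta=1/80$ to the circuit that recognizes well-formed tables. The checkable proof is a pair $(z,\pi)$, where $z$ is the purported encoded table. There are two families of views.
\begin{itemize}
\item A view in the first family consists of the variables of one clause. Alice checks the clause by herself.
\item A view in the second family consists of one row of $z$. It passes if it is a codeword that encodes a valid row.
\end{itemize}
Repeat the smaller family an integral number of times, so that each family makes up at least a third of the views.

Completeness is clear. For soundness, fix a false input and any $(z,\pi)$. If $z$ is $\delta$-far from the encoding of every well-formed table, then a constant fraction of the clauses fail. Otherwise $z$ is within distance $\delta$ of one such encoding. At most a $10\delta=1/8$ fraction of the rows of $z$ can then be codewords different from the corresponding rows of that encoding. Hence at least a $3/8$ fraction of the rows of $z$ fail.

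We have obtained a checkable proof system with $R=s\polylog(ns)$, with $q$ and $c$ at most $\polylog(ns)$, and with $\eta=\Omega(1)$. Theorem~\ref{thm:long} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A term of $\AND_k\circ\OR_m$ consists of one variable from each of the $k$ disjunctions. Such lists are recognized by a circuit of size $k\polylog(km)$. So (i) follows from Theorem~\ref{thm:cert}.

For (ii), take $\mu_0,\mu_1,d$ from Fact~\ref{fact:or}, and put $\nu_0=\mu_0^{\otimes k}$ and $\nu_1=\mu_1^{\otimes k}$. Every polynomial of degree less than $d$ has the same expectation under $\nu_0$ and $\nu_1$. The formula $\AND_k\circ\OR_m$ is always true under $\nu_1$. Under $\nu_0$, it is true with probability at most $(2/3)^k\leq2^{-k/2}$.

By Fact~\ref{fact:pm}, the distributions $\lambda_{\nu_1}$ and $\lambda_{\nu_0}$ have $\Delta\leq2^{1-d/2}$. If $w\leq k/4-2$, then Lemma~\ref{lem:one} applies and gives $(c+1)(w+2)\geq(d-2)/4$. Hence $c+1\geq(d-2)/k$, where $d=\Omega(\sqrt m)$.
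\end{proof}

\section{Application: symmetric predicates}\label{sec:sym}

We begin with a protocol for certifying the exact size of the intersection, and then handle an arbitrary predicate.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Put $v=\lceil n/m\rceil$. Pad the inputs with zeros and arrange them as $m\times v$ arrays. Choose a prime $p>\max\{4m,v\}$ with $p=O(n)$, and let $E=\{1,\dots,4m\}\subseteq\F_p$. For $j\in[v]$, let $\tilde x_j$ and $\tilde y_j$ be the polynomials of degree less than $m$ with $\tilde x_j(h)=x_{h,j}$ and $\tilde y_j(h)=y_{h,j}$ for $h\in[m]$. As in~\cite{AW}, put
\[
s^*=\sum_{j=1}^v\tilde x_j\tilde y_j .
\]
Since $p>v$, the values $s^*(1),\dots,s^*(m)$, read as integers in $\{0,\dots,p-1\}$, sum to $\sum x_iy_i$. Let $z^*$ be the encoded table of $s^*$ on $E$. Alice can learn row $r$ of $z^*$ by sending $r$ and receiving $\tilde y_1(r),\dots,\tilde y_v(r)$. This takes $O(v\log p)$ bits.

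Fix $t\in\{0,\dots,n\}$. Let $C_t$ accept the encoded tables of those polynomials of degree at most $2m-2$ whose values at $1,\dots,m$, read as integers, sum to $t$. This circuit has size $m\polylog n$. If $\sum x_iy_i=t$, then $C_t$ accepts $z^*$. Otherwise $z^*$ differs from every accepted table in more than half of the rows, and so is $1/20$-far from it.

Apply Fact~\ref{fact:pcpp} to $C_t$ with $\delta=1/20$. The checkable proof is $\pi$ alone, and a view consists of the variables of $\pi$ in one clause. To check the view, Alice learns the at most three rows of $z^*$ that the clause mentions. This is a checkable proof system for the statement $\sum x_iy_i=t$, with
\[
R=m\polylog n,\qquad q=3,\qquad c=O(v\log p),\qquad\eta=\Omega(1).
\]
Each position lies in a bounded number of lists. Theorem~\ref{thm:short} therefore gives a local protocol for this statement within the claimed bounds.

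To compute $F$, add one register holding $t$. Alice measures it first, rejects unless $D(t)$ is true, and runs the protocol for $t$. We make the remaining registers numerous and large enough for every $t$. Alice ignores the unused ones and rejects if a register is found outside its intended subspace. If $F(x,y)$ is false, then every $t$ that survives the first step differs from $\sum x_iy_i$, so the protocol is sound.

Finally, reduce the error by repetition and apply Lemma~\ref{lem:two} to obtain a two-proof protocol. Taking $m=\lceil n^{2/3}\rceil$ gives cost $\tilde O(n^{1/3})$.
\end{proof}

\section{Optimality for local protocols}\label{sec:local}

A local protocol can be simulated with one proof at a quadratic cost in proof length. The argument is the information-theoretic de~Finetti argument of Brand\~ao and Harrow~\cite{BH}, which we give in the form that we need.

\begin{lemma}\label{lem:definetti}
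A local protocol with proof length $w$ and communication $c$ can be converted into a one-proof protocol with proof length $O((w+1)^2)$ and communication $O(c+1)$.
\end{lemma}

\begin{proof}
First reduce the error to $1/10$, which changes $w$ and $c$ by constant factors. Let the registers be $P_1,\dots,P_T$. The new proof is an array with $J=100(w+1)$ rows, each a copy of these registers. Alice permutes each column independently at random and runs the given protocol on the first row. Completeness is unchanged.

Fix a false input and any state of the array. After the permutations, the state is invariant under permuting any one column. Write $P_{i,j}$ for the register in row $i$ and column $j$. For the analysis, apply Alice's measurement procedure to rows $1,\dots,J-1$, with independent coins. Let $O_i$ be the record from row $i$, and let $O_i^{<j}$ be the part consisting of the coins and the first $j-1$ outcomes.

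The mutual information between a quantum register and a classical variable is at most the logarithm of the dimension of the register. By the chain rule,
\[
\sum_{i=1}^{J-1}\sum_{j=1}^TI(P_{J,j};O_i\mid O_1,\dots,O_{i-1})\leq w .
\]
Fix $i$ for which the inner sum is at most $1/100$, and put $O=(O_1,\dots,O_{i-1})$. Replacing $O_i$ by $O_i^{<j}$ cannot increase the $j$th term. Exchanging rows $i$ and $J$ in column $j$ affects neither $O$ nor $O_i^{<j}$. Therefore
\begin{equation}\label{eq:info}
\sum_{j=1}^TI(P_{i,j};O_i^{<j}\mid O)\leq\frac1{100},
\end{equation}
where $P_{i,j}$ is taken before it is measured.

For each value $o$ of $O$, let $\sigma_j^o$ be the conditional reduced state of $P_{i,j}$. Let $\mathcal P^o$ be the conditional law of $O_i$. Let $\mathcal Q^o$ be the law of Alice's record on the product state $\bigotimes_j\sigma_j^o$. Given the same earlier outcomes, both experiments apply the same measurement to register $j$. The chain rule for relative entropy and its monotonicity under measurement give
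\[
D(\mathcal P^o\,\|\,\mathcal Q^o)\leq\sum_{j=1}^TI(P_{i,j};O_i^{<j}\mid O=o).
\]
By \eqref{eq:info} and Pinsker's inequality, the average total variation distance between $\mathcal P^o$ and $\mathcal Q^o$ is at most $1/10$.

The input being fixed, the acceptance probability depends only on the record. Under each $\mathcal Q^o$ it is at most $1/10$. So row $i$ is accepted with probability at most $1/5$, and by symmetry the same holds for the first row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lemma~\ref{lem:definetti} and inequality~\eqref{eq:ip} give $(w+1)^2(c+1)=\Omega(n)$. It follows that $w+c=\Omega(n^{1/3})$. The matching upper bound is Theorem~\ref{thm:sym} with $D(t)=(-1)^t$.
\end{proof}

\section{Related work}\label{sec:related}

Aaronson, Beigi, Drucker, Fefferman, and Shor~\cite{ABDFS} proved that $\tilde O(\sqrt n)$ short unentangled proofs certify satisfiability. Chen and Drucker~\cite{CD} achieved this with separate measurements, and Harrow and Montanaro~\cite{HM} reduced the number of provers to two. Sections~\ref{sec:two} and~\ref{sec:compress} build directly on these papers. In their setting the verifier sees the whole instance, and the saving is measured against the best known classical witnesses. In ours, the verifiers can examine the instance only through a few rounds of communication, and the saving is measured against an unconditional lower bound.

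The polynomial $s^*$ in Section~\ref{sec:sym} is due to Aaronson and Wigderson~\cite{AW}. Restricting a low-degree extension to a curve through many points is a standard device in probabilistically checkable proofs~\cite{ALMSS}.

Bun, Juvekar, and King~\cite{BJK} use approximate degree to prove one-proof lower bounds for batch verification, of which $\AND_k\circ\OR_m$ is a natural example. We claim no novelty for the method behind Theorem~\ref{thm:main}(ii). Our contribution is the upper bound in Theorem~\ref{thm:main}(i), which shows that lower bounds of this kind do not extend to two proofs.

Bostanci et al.~\cite{BGH} separate $\mathsf{QMA}(2)$ from $\mathsf{QMA}$ relative to a unitary oracle, and a classical oracle separation is reported in~\cite{DHLN}. Those separations are superpolynomial and concern query complexity. Ours is polynomial in total cost and concerns total functions in communication complexity, for which we know of no earlier separation. By Lemma~\ref{lem:definetti}, a superquadratic separation would require a protocol that is not local. It remains open whether inner product requires $n^{\Omega(1)}$ cost with two unrestricted proofs.

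\end{document}
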